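# A short proof of the Buciumas–Patnaik theorem on metaplectic Whittaker functions and quantum groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buciumas and Patnaik constructed a module that specialises both to the spherical Whittaker module of a metaplectic group and to the enriched Grothendieck group of a quantum group at a root of unity. We give a short proof of their theorem. The $p$-adic half reduces to one rank-one integral. The quantum half follows from Lusztig's character formula by one induction with wall-crossing functors.

## 1. Introduction

**Known proofs.** The $p$-adic half of the proof in [BP] first determines the whole Iwahori-level Whittaker module. It uses Savin's presentation of the metaplectic Iwahori–Hecke algebra, an averaging isomorphism modelled on Chan–Savin, and the computations of [PP]. Gao–Gurevich–Karasiewicz [GGK] obtain the same module from presentations of the pro-$p$ Hecke algebra.

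The quantum half in [BP] uses three theorems:

- Ko's formula for Ext groups in singular blocks [Ko], which rests on the Koszul duality theorem of Shan–Varagnolo–Vasserot;
- the Steinberg–Lusztig tensor product theorem;
- its Fock space analogue, due to Leclerc–Thibon [LT] in type A and to Lanini–Ram [LR], via Littelmann paths, in general.

Buciumas [Bu] recently gave a variant for Savin's cover of $\mathrm{GL}_r$, relying on the Iwahori-level description and on [LT].

**What is new.** The theorem is that of [BP]. The proof is new in two ways.

1. We compare the constant term and the Whittaker coefficient of the same functions (§4). No $p$-adic Iwahori or pro-$p$ Hecke algebra appears.
2. A single statement, Proposition 7, gives both the classes of the simple modules and the action of Frobenius twists. It replaces all three theorems above.

The deep input that remains is Lusztig's ungraded character formula in the principal block. It is the specialisation $\tau=-1$ of the theorem in that block, so every proof must use it or reprove it.

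Three cases allowed by the theorem have no regular weight: $G_2$ with $n=9$, and $F_4$ with $n=14,16$. In §7 we reduce them to larger $n$, using Fiebig's block equivalences and the Steinberg–Lusztig theorem.

**Borrowed ideas.** Section 4 uses the canonical lifting of Jacquet and Casselman, at the pro-$p$ level as in [GGK]. Section 5 is a form of the dictionary of [LT, LRS]. Section 6 extends the induction of Vogan and Andersen (see [Ja, II.C] and [CPS]) by means of the derived wall-crossing functors of Rickard and [ABG].

## 2. The theorem

### 2.1. The model

Let $G$ be split, simple and simply connected, with Weyl group $W$, Coxeter number $h$ and coroot lattice $Y$. Write $Y_+$ for the dominant elements, $\rho$ for the half-sum of the positive coroots, and $|\mu|$ for the height of $\mu\in Y$.

Fix $n\ge1$ and a $W$-invariant integral quadratic form $Q$ on $Y$. For a root $a$, put $n_a=n/\gcd(n,Q(a^\vee))$ and $\tilde a=n_aa^\vee$. Let
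$$\tilde Y=\{\nu\in Y: n_a\mid\langle\nu,a\rangle\text{ for all }a\}.$$
As in [BP], we assume that $G_{(Q,n)}$ is simply connected, meaning that the $\tilde a$ span $\tilde Y$.

The group $\tilde W=\tilde Y\rtimes W$, with translations $t_\nu$, acts by $x\bullet\mu=x(\mu+\rho)-\rho$. Its reflection hyperplanes are $\langle\mu+\rho,a\rangle=kn_a$, for $a>0$ and $k\in\mathbb Z$. The *positive side* is where the left-hand expression is larger. Let $C$ be the alcove $0<\langle\mu+\rho,a\rangle<n_a$ (all $a>0$), and let $S$ be the set of reflections in its walls.

Let $A=\mathbb Z[\tau^{\pm1}]$. Let $\mathcal H$ be the Hecke algebra of $(\tilde W,S)$ over $A$, with $(H_s-\tau)(H_s+\tau^{-1})=0$. Put $T_x=\tau^{\ell(x)}H_x$, and write $T_a,H_a$ when $x=s_a$. The Bernstein elements $\theta_\nu$ equal $H_{t_\nu}$ for dominant $\nu$, and the centre is $Z=A[\tilde Y]^W$.

The ring
$$R=A[g_k:k\in\mathbb Z/n]\big/\big(g_0+1,\ \ g_kg_{-k}-\tau^2\ (k\ne0)\big)$$
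is free over $A$. The metaplectic representation of $\mathcal H$ on $R[Y]$ [CGP, SSV] is defined as follows. The element $\theta_\nu$ multiplies by $e^\nu$. For a simple root $a$ and $m=\langle\mu,a\rangle$,
$$T_ae^\mu=g_{(m+1)Q(a^\vee)}\,e^{s_a\bullet\mu}+\begin{cases}(\tau^2-1)\sum_{0\le kn_a\le m}e^{\mu-k\tilde a},&m\ge0,\\[2pt](1-\tau^2)\sum_{0<kn_a<-m}e^{\mu+k\tilde a},&m<0.\end{cases}\tag{1}$$

Put $[f]=\sum_{w\in W}T_wf$ and $[\mu]=[e^\mu]$. The model is $\mathbb V_{\rm sph}=\{[f]:f\in R[Y]\}$. We have $[T_af]=\tau^2[f]$, and the spherical algebra $Z$ acts by $z[f]=[zf]$. By Lemma 1 below, the $[\mu]$ with $\mu\in Y_+$ form a basis.

### 2.2. The $p$-adic side

Take a non-archimedean local field with integers $O$, uniformiser $\varpi$, and residue field of size $q\equiv1\pmod{2n}$. Let $(\,,)$ be its $n$-th Hilbert symbol, with values in $\boldsymbol\mu_n\subset\mathbb C^\times$. It is tame, and $(\varpi,\varpi)=(-1,\varpi)=1$.

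Let $\tilde G$ be the cover attached to $(Q,n)$. It splits compatibly over the maximal unipotent subgroups $U,U^-$ and over $K=G(O)$. Its Steinberg elements $x_a(t),w_a(t),h_a(t)$ satisfy
$$h_a(s)h_a(t)=(s,t)^{Q(a^\vee)}h_a(st).$$
For $\mu=\sum c_aa^\vee$, summed over simple roots, put $\varpi^\mu=\prod h_a(\varpi^{c_a})$. The map $\mu\mapsto\varpi^\mu$ is a homomorphism.

Let $\psi$ be an additive character of conductor $O$, also viewed as a generic character of $U$. Let $\mathcal W$ be the space of functions with
$$f(\xi ugk)=\xi\psi(u)f(g)\qquad(\xi\in\boldsymbol\mu_n,\ u\in U,\ k\in K)$$
that are supported on finitely many sets $\boldsymbol\mu_nU\varpi^\mu K$. It has a basis $\mathcal J_\mu$, $\mu\in Y_+$, where $\mathcal J_\mu$ is supported on one such set and $\mathcal J_\mu(\varpi^\mu)=q^{-|\mu|}$. Put $\mathcal J_\mu=0$ for $\mu\notin Y_+$.

The genuine spherical Hecke algebra $\mathcal H_K$ acts on $\mathcal W$ by right convolution. The Satake isomorphism [Mc] identifies it with $Z_{\mathbb C}=\mathbb C[\tilde Y]^W$. Define $R\to\mathbb C$ by
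$$\tau\mapsto q^{1/2},\qquad g_k\mapsto\sum_{u\in(O/\varpi)^\times}(u,\varpi)^k\psi(u/\varpi).$$

### 2.3. The quantum side

Define $R\to A$ by $g_k\mapsto\tau$ for $k\neq0$, and put $\mathcal F=A\otimes_R\mathbb V_{\rm sph}$. Its bar involution is given by $\bar\tau=\tau^{-1}$ and
$$\overline{[\mu]}=\tau^{\ell(w_0)}(-\tau)^{-\gamma(\mu)}[w_0\bullet\mu]\qquad(\mu\in Y_+),\tag{2}$$
where $\gamma(\mu)$ counts the hyperplanes through $\mu$. The canonical basis element $G^-_\mu$ is the unique bar-invariant element of $[\mu]+\sum_{\lambda\in Y_+}\tau^{-1}\mathbb Z[\tau^{-1}][\lambda]$.

For $\eta\in Y\cap\bar C$, let $J\subset S$ generate its stabiliser $W_J$. Call $x\in\tilde W$ *minimal* (for $\eta$) if it is shortest in $xW_J$. Each $\mu\in Y_+$ is uniquely $x\bullet\eta$ with $\eta\in Y\cap\bar C$ and $x$ minimal. Put $\ell(\mu)=\ell(x)$.

Now let $Q$ be primitive, that is, equal to $1$ on short coroots. Let $\zeta$ be a root of unity whose square has order $n$. Let $\mathcal C$ be the category of finite-dimensional modules, with weights in $Y$, over Lusztig's quantum group of $\check G$ at $\zeta$. Its simple, standard and costandard objects are $L_\mu,\Delta_\mu,\nabla_\mu$. For $M\in D^b(\mathcal C)$, put
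$$P(M)=\sum_{\mu\in Y_+}\sum_i\tau^{-i}\dim\operatorname{Hom}(\Delta_\mu,M[i])\,[\mu]\ \in\mathcal F.$$
Then $P(\nabla_\mu)=[\mu]$ and $P(M[1])=\tau P(M)$.

Say that $M$ has *parity* $p$ if $\operatorname{Hom}(\Delta_\mu,M[i])=0$ unless $i+\ell(\mu)\equiv p\pmod2$. If the outer terms of a triangle have parity $p$, the connecting maps vanish. So the middle term has parity $p$, and $P$ is additive on the triangle.

By [CPS, §2], the objects of parity $p$ are the iterated extensions of the $\nabla_\mu[i]$ of parity $p$. The enriched Grothendieck group $K_0^R$ is formed from parity objects and these triangles. It is $A$-free on the $[\nabla_\mu]$, and the coordinates of $[M]$ are those of $P(M)$.

Let $\check G_n$ be the complex group with weight lattice $\tilde Y$ and roots $\tilde a$. Its representations $V$ act through the quantum Frobenius, by $M\mapsto M\otimes\operatorname{Fr}V$. Finally, $n$ is *KL-good* if the Kazhdan–Lusztig functor at $\zeta$ is an equivalence [Ta, §7].

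**Theorem** ([BP]).

1. *The isomorphism $\mathfrak p:\mathbb C\otimes_R\mathbb V_{\rm sph}\to\mathcal W$, $[\mu]\mapsto\mathcal J_\mu$ $(\mu\in Y_+)$, intertwines the actions of $Z_{\mathbb C}$ and $\mathcal H_K$.*
2. *Let $Q$ be primitive and let $n>h$ be KL-good. The isomorphism $\mathfrak q:\mathcal F\to K_0^R$, $[\mu]\mapsto[\nabla_\mu]$, sends $G^-_\mu$ to $[L_\mu]$. It intertwines $\operatorname{ch}V\in Z$ with $-\otimes\operatorname{Fr}V$.*

The statement in [BP] also says that $\mathfrak p$ matches canonical bases. This is how the canonical bases of $\mathcal W$ are defined [BP, §6.3.1], so it needs no proof.

In [BP] the action on $K_0^R$ is taken as given, and intertwining is checked on the basis of simple modules. We prove this in all cases. Outside the three cases of §7, we also prove that $-\otimes\operatorname{Fr}V$ preserves all parity objects.

*Normalisations.* We write operators on the left and omit the scalar in the symmetriser. The factor $q^{-|\mu|}$ and the sign of $k$ in the Gauss sum are those of the computation in [BP, §6.2.2]. The scalar in (2) is forced by the unitriangularity required in [BP], although the arXiv text prints $\tau^{-\ell(w_0)}$.

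## 3. Straightening

For a simple root $a$ and $m=\langle\mu,a\rangle<0$, put
$$r_{a,\mu}=e^\mu\quad(m=-1),\qquad r_{a,\mu}=e^\mu-\tau^{-2}T_ae^\mu\quad(m\le-2).$$

**Lemma 1.** *We have $[r_{a,\mu}]=0$. The $r_{a,\mu}$ and the dominant monomials span $R[Y]$. The $[\mu]$ with $\mu\in Y_+$ form a basis of $\mathbb V_{\rm sph}$.*

*Proof.* The first claim is clear for $m\le-2$. For $m=-1$ we have $T_ae^\mu=-e^\mu$, so $(1+\tau^2)[\mu]=0$, and hence $[\mu]=0$.

Fix a $W$-invariant Euclidean norm. By (1), $r_{a,\mu}-e^\mu$ involves only $e^{\mu+ja^\vee}$ with $0<j<-m$. These exponents have smaller norm than $\mu$, which gives the spanning claim.

For independence, measure $e^\lambda$ by $\|\lambda+\rho\|$. Modulo smaller terms, $T_ae^\lambda$ is a combination of $e^\lambda$ and $e^{s_a\bullet\lambda}$. The second coefficient is a unit if $\langle\lambda,a\rangle\ge0$. So for $\mu\in Y_+$, modulo smaller terms, $T_we^\mu$ is a unit times $e^{w\bullet\mu}$, plus terms $e^{w'\bullet\mu}$ with $\ell(w')<\ell(w)$.

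Thus $e^{w_0\bullet\mu}$ has a unit coefficient in $[\mu]$. It does not occur in $[\lambda]$ for any other $\lambda\in Y_+$ with $\|\lambda+\rho\|\le\|\mu+\rho\|$. ∎

## 4. Proof of part 1

**Lemma 2.** *Let $\nu\in\tilde Y$. If a $Z_{\mathbb C}$-submodule of $\mathbb C[Y]$ contains $e^{k\nu}f$ for all large $k$, then it contains $f$.*

*Proof.* Expanding $\prod_{w\in W}(1-e^{k\nu}e^{-kw\nu})=0$ gives $1\in\sum_{j\ge1}Z_{\mathbb C}\,e^{jk\nu}$. ∎

Let $E$ be the space of compactly supported functions on $\tilde G$ with $f(\xi gk)=\xi f(g)$. Let $\delta_g\in E$ be supported on $\boldsymbol\mu_ngK$, with $\delta_g(g)=1$. Note that $\delta_{\xi g}=\xi^{-1}\delta_g$.

Give $U\cap K$ volume $1$. Define $\sigma:E\to\mathbb C[Y]$ and $\omega:E\to\mathcal W$ by
$$\sigma(f)=\sum_\mu q^{|\mu|}e^\mu\int_Uf(u\varpi^\mu)\,du,\qquad\omega(f)(g)=\int_Uf(ug)\psi(u)^{-1}du.$$
The group $U\cap\varpi^\mu K\varpi^{-\mu}$ has volume $q^{-2|\mu|}$, and $\psi$ is trivial on it exactly when $\mu\in Y_+$. Hence, for $u\in U$,
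$$\sigma(\delta_{u\varpi^\mu})=q^{-|\mu|}e^\mu,\qquad\omega(\delta_{u\varpi^\mu})=q^{-|\mu|}\psi(u)^{-1}\mathcal J_\mu.\tag{3}$$

The restriction of $\sigma$ to $\mathcal H_K$ is the Satake transform. For $\varphi\in\mathcal H_K$, the function $\delta_g*\varphi$ is the left translate of $\varphi$ by $g$. So (3) gives $\sigma(f*\varphi)=\sigma(f)\sigma(\varphi)$. Also $\omega(f*\varphi)=\omega(f)*\varphi$. Thus both maps are $Z_{\mathbb C}$-linear.

Let $I\subset K$ be the preimage of $U(O/\varpi)$, and let $E^I\subset E$ be the $\mathcal H_K$-submodule of left $I$-invariants. The sets $\boldsymbol\mu_nI\varpi^\mu K$ cover $\tilde G$. So $E^I$ is spanned by the averages
$$b_\mu=q^{|\mu|}\int_I\delta_{i\varpi^\mu}\,di\qquad(\mu\in Y).$$
We have $I=(I\cap U)(I\cap U^-)I_0$, where the torus part $I_0$ commutes with $\varpi^\mu$ by tameness. Since $\psi$ is trivial on $I\cap U$,
$$\phi(b_\mu)=q^{|\mu|}\int_{I\cap U^-}\phi(\delta_{v\varpi^\mu})\,dv\qquad(\phi=\sigma\text{ or }\omega).\tag{4}$$
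Here $di$ and $dv$ are probability measures. If $\mu\in Y_+$, then $v\varpi^\mu\in\varpi^\mu K$, so
$$\sigma(b_\mu)=e^\mu,\qquad\omega(b_\mu)=\mathcal J_\mu\qquad(\mu\in Y_+).\tag{5}$$

**Lemma 3.** *The map $\sigma:E^I\to\mathbb C[Y]$ is bijective.*

*Proof.* We use a standard property of the Iwasawa decomposition of $G$: if $v\in U^-$ lies in $U\varpi^\beta K$, then $\beta\ge0$, with equality only for $v\in K$. By (4), $\sigma(b_\mu)$ is therefore a positive multiple of $e^\mu$ plus terms $e^\lambda$ with $\lambda>\mu$. This gives injectivity. Surjectivity follows from (5) and Lemma 2, with $\nu$ strictly dominant. ∎

We obtain a $Z_{\mathbb C}$-linear map
$$\iota=\omega\circ(\sigma|_{E^I})^{-1}:\mathbb C[Y]\to\mathcal W$$
with $\iota(e^\mu)=\mathcal J_\mu$ for $\mu\in Y_+$. It suffices to show that $\iota(r_{a,\mu})=0$. Indeed, Lemma 1 then gives $\mathfrak p[f]=\iota(f)$ for all $f$, so $\mathfrak p$ is $Z_{\mathbb C}$-linear.

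Choose $\nu\in\tilde Y$ that pairs to zero with $a$ and positively with the other simple roots. Then $r_{a,\mu+k\nu}=e^{k\nu}r_{a,\mu}$. By Lemma 2, applied to $\ker\iota$, we may assume that $\langle\mu,b\rangle\ge0$ for every positive root $b\ne a$.

Now only the root subgroup of $-a$ contributes to (4). With $m=\langle\mu,a\rangle<0$ and $\operatorname{vol}(O)=1$, we get
$$q^{-m-1}\phi(b_\mu)=q^{|\mu|}\int_{\varpi^{m+1}O}\phi(\delta_{\varpi^\mu x_{-a}(z)})\,dz.$$
For $z\in O$ the integrand is $\phi(\delta_{\varpi^\mu})$. Otherwise, write $z^{-1}=\varpi^ju$ with $u\in O^\times$ and $0<j<-m$, so that $dz=q^jdu$. The identity $x_{-a}(z)=x_a(z^{-1})w_a(-z^{-1})x_a(z^{-1})$ gives
$$\varpi^\mu x_{-a}(z)\in(u,\varpi)^{jQ(a^\vee)}\,x_a(\varpi^{m+j}u)\,\varpi^{\mu+ja^\vee}K.$$
The character $(u,\varpi)^{jQ(a^\vee)}$ of $O^\times$ is trivial exactly when $n_a\mid j$. So (3) yields
$$q^{-m-1}\sigma(b_\mu)=e^\mu+(1-q^{-1})\sum_{0<kn_a<-m}e^{\mu+k\tilde a},\tag{6}$$
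$$q^{-m-1}\omega(b_\mu)=\sum_{0<j<-m}\mathcal J_{\mu+ja^\vee}\int_{O^\times}(u,\varpi)^{-jQ(a^\vee)}\psi(-\varpi^{m+j}u)\,du.\tag{7}$$

By definition, $\iota$ maps (6) to (7). For $m=-1$ this says that $\iota(e^\mu)=0$.

For $m\le-2$, the integrals with $m+j\le-2$ vanish, since the symbol depends only on $u$ modulo $\varpi$. So (7) equals $q^{-1}g_{(m+1)Q(a^\vee)}\mathcal J_{s_a\bullet\mu}$. Our assumption on $\mu$ makes $s_a\bullet\mu$ dominant, so $\mathcal J_{s_a\bullet\mu}=\iota(e^{s_a\bullet\mu})$. By (1), the resulting relation is exactly $\iota(r_{a,\mu})=0$. This proves part 1. ∎

## 5. The Fock space in Coxeter terms

Let $W^+$ be the set of $x\in\tilde W$ that are shortest in $Wx$. Equivalently, $x\bullet C$ lies in the dominant chamber with vertex $-\rho$.

Let $\mathsf M=A\otimes_{\mathcal H_W}\mathcal H$, where the finite Hecke algebra $\mathcal H_W$ acts on $A$ by $H_a\mapsto\tau$. This right module has a basis $M_x=1\otimes H_x$, $x\in W^+$. It has a bar-invariant basis
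$$\underline M_w\in M_w+\sum_{x<w}\tau^{-1}\mathbb Z[\tau^{-1}]M_x.$$
Put $\underline H_s=H_s+\tau^{-1}$. For $t\in S$ and $w<wt$ in $W^+$, the usual recursion [So, §3] reads
$$\underline M_w\underline H_t=\sum_zc_z\underline M_z,\qquad c_z\in\mathbb Z,\quad c_{wt}=1,\tag{8}$$
where the other $z$ that occur have $\ell(z)\le\ell(w)$.

We also use Deodhar's lemma: if $y$ is minimal and $t\in S$, then either $ty$ is minimal, or $ty=ys>y$ for some $s\in J$.

**Lemma 4.** *For each $\eta\in Y\cap\bar C$ there is a $Z$-linear map $\pi_\eta:\mathsf M\to\mathcal F$ with the following properties.*

- (a) *It kills $\mathsf M\underline H_s$ for $s\in J$.*
- (b) *For minimal $x\in W^+$, it sends $M_x$ to $[x\bullet\eta]$ if $x\bullet\eta\in Y_+$, and to $0$ otherwise.*
- (c) *It commutes with the bar involutions.*

*Consequently, $G^-_{w\bullet\eta}=\pi_\eta(\underline M_w)$ when $w$ is minimal and $w\bullet\eta\in Y_+$.*

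*Proof.* For $x=t_\nu w$ with $w\in W$, put $X_x=\theta_\nu H_{w^{-1}}^{-1}$. If $x\in W^+$, then $\nu$ is dominant and $\ell(t_\nu)=\ell(x)+\ell(w)$, so $X_x=H_x$.

Let $d(x)$ count the hyperplanes through $x\bullet\eta$ that have $x\bullet C$ on their positive side. Put $v=(-\tau)^{-d(1)}e^\eta\in A[Y]$. We claim that
$$X_xv=(-\tau)^{-d(x)}e^{x\bullet\eta}.\tag{9}$$
By translation, it suffices to treat $x\in W$, by induction on length. Let $s_aw>w$, so that $X_{s_aw}=H_a^{-1}X_w$. The number $k=\langle w\bullet\eta+\rho,a\rangle$ lies in $[0,n_a]$. By (1), $H_a^{-1}e^{w\bullet\eta}$ is $e^{s_aw\bullet\eta}$ times $-\tau$, $1$ or $-\tau^{-1}$, according as $k=0$, $0<k<n_a$ or $k=n_a$. In these cases $d(s_aw)-d(w)$ is $-1$, $0$ or $1$, because $s_a$ permutes the other positive roots. This proves (9).

Define $\pi_\eta(1\otimes H)=[Hv]$ for $H\in\mathcal H$.

(a) Apply (9) to $x=s\in J$. If $s\in W$, then $X_s=H_s^{-1}$ and $d(s)=d(1)-1$. Otherwise $X_s=H_s$ and $d(s)=d(1)+1$. In both cases $\underline H_sv=0$.

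(b) Suppose $x\bullet\eta\in Y_+$. Then $C$ is on the negative side of every hyperplane through $x\bullet\eta$. By minimality, so is $x\bullet C$. Hence $d(x)=0$, and (9) applies.

Otherwise some simple reflection $s_a$ fixes $x\bullet\eta$. Deodhar's lemma gives $s_ax=xs$ with $s\in J$. Then $(\tau+\tau^{-1})M_x=M_x\underline H_s$, so (a) shows that $\pi_\eta$ kills both $M_x$ and $\overline{M_x}$.

(c) The module $\mathsf M$ is spanned by the bar-stable submodules in (a) and the $M_x$ in (b). So it remains to treat minimal $x$ with $x\bullet\eta\in Y_+$. The standard identity $\overline{\theta_\nu}=H_{w_0}\theta_{w_0\nu}H_{w_0}^{-1}$ gives $\overline{X_x}=H_{w_0}X_{w_0x}$. Also $d(w_0x)=\gamma(x\bullet\eta)$, because $w_0$ exchanges positive and negative sides. By (9), $\pi_\eta(\overline{M_x})$ is the right side of (2) for $\mu=x\bullet\eta$.

Finally, (a) and (b) show that every $\pi_\eta(M_x)$ has coefficients in $\mathbb Z[\tau^{-1}]$. So $\pi_\eta(\underline M_w)$ has the two properties that define $G^-_{w\bullet\eta}$. ∎

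## 6. Proof of part 2 when $0\in C$

For $x\in W^+$, write $L_x,\Delta_x,\nabla_x$ for the modules of highest weight $x\bullet0$.

### 6.1. Inputs

Facts (A)–(C) are the basic theory of [Ja, II.6–7]. For their quantum versions, see [APW, An] and [Ko, §2.1].

**(A) Linkage.** We have $\mathcal C=\bigoplus_{\eta\in Y\cap\bar C}\mathcal C_\eta$, where the simple objects of $\mathcal C_\eta$ have highest weights in $\tilde W\bullet\eta$. There is a duality on $\mathcal C$ that fixes the simple modules.

**(B) Induction.** Derived induction from the negative Borel subalgebra satisfies the tensor identity. Let $\mathbf I(\mu)$ be its value on the character $\mathbb C_\mu$. For $\lambda\in Y_+$ we have $\mathbf I(\lambda)=\nabla_\lambda$. For $w\in W$, the total cohomology of $\mathbf I(w\bullet\lambda)$ has $L_\lambda$ as a composition factor exactly once. Its other factors are linked to $L_\lambda$ and have smaller highest weights.

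**(C) Translation.** The exact translation functor $\mathsf T_\eta:\mathcal C_0\to\mathcal C_\eta$ sends $\nabla_x$ to $\nabla_{x\bullet\eta}$ if $x\bullet\eta\in Y_+$, and to $0$ otherwise. In the first case, if $x$ is minimal, it sends $L_x$ to $L_{x\bullet\eta}$.

Since $n>h$ and $0\in C$, the interior of each wall of $C$ meets the coweight lattice. So for each $s\in S$ there is an exact, self-adjoint wall-crossing functor $\Theta_s$ on $\mathcal C_0$, which commutes with duality. Let $x\in W^+$.

- If $xs\notin W^+$, then $\Theta_s\nabla_x=0$.
- If $x<xs\in W^+$, then $\Theta_s\nabla_x\cong\Theta_s\nabla_{xs}$. The unit and counit form a non-split sequence
$$0\to\nabla_x\to\Theta_s\nabla_x\to\nabla_{xs}\to0,\tag{10}$$
whose class spans $\operatorname{Ext}^1(\nabla_{xs},\nabla_x)$.
- In the same case, $\Theta_sL_x$ has simple socle and simple head, both $L_x$. The socle lies in the radical, and $\operatorname{rad}/\operatorname{soc}$ is killed by $\Theta_s$.

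**(L) Lusztig's character formula.** Setting $\tau=-1$ and $M_x\mapsto\operatorname{ch}\nabla_x$ sends $\underline M_w$ to $\operatorname{ch}L_w$. For KL-good $n$, this is due to Kazhdan–Lusztig and Kashiwara–Tanisaki; see [Ta].

### 6.2. Derived wall-crossing

On $D^b(\mathcal C_0)$, let $\Gamma_s$ be the cone of the unit $\mathrm{id}\to\Theta_s$. Its right adjoint $\Gamma'_s$ is the cone of the counit $\Theta_s\to\mathrm{id}$, shifted by $[-1]$. By (C), for $x\in W^+$,
$$\begin{aligned}&\Gamma_s\nabla_x\cong\nabla_{xs},\quad\Gamma'_s\nabla_{xs}\cong\nabla_x&&\text{if }x<xs\in W^+,\\&\Gamma_s\nabla_x\cong\nabla_x[1]&&\text{if }xs\notin W^+.\end{aligned}\tag{11}$$
For a word $\mathbf y=s_1\cdots s_k$, put $\Gamma_{\mathbf y}=\Gamma_{s_k}\circ\cdots\circ\Gamma_{s_1}$, with right adjoint $\Gamma'_{\mathbf y}$.

Translation functors are built from tensoring on the left and projecting to linkage classes. The functor $-\otimes\operatorname{Fr}V$ preserves linkage classes, since the weights of $V$ lie in $\tilde Y$. So it commutes with $\mathsf T_\eta$, with $\Theta_s$ and its unit, and with $\Gamma_s$.

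We do not need braid relations for the $\Gamma_s$. Lemma 6 takes their place. It rests on the following analogue of Lemma 2, a standard Koszul complex argument.

**Lemma 5.** *Let $\mathcal D\subset D^b(\mathcal C_0)$ be a strictly full triangulated subcategory, stable under all $-\otimes\operatorname{Fr}V$. Suppose that for some $\mu\in\tilde W\bullet0$, it contains $\nabla_{\mu+\nu}$ for all sufficiently dominant $\nu\in\tilde Y$. Then $\mathcal D=D^b(\mathcal C_0)$.*

*Proof.* Let $\lambda\in\mu+\tilde Y$. Choose a dominant $\nu\in\tilde Y$ such that $\mathbf I(\lambda+k\nu)=\nabla_{\lambda+k\nu}\in\mathcal D$ for all $k\ge1$. Let $V$ be the irreducible $\check G_n$-module of lowest weight $-\nu$. Then $\mathbb C_\nu\otimes V$ has a nonzero vector fixed by the negative Borel subgroup. Wedging with it gives a finite exact complex
$$0\to\mathbb C\to\mathbb C_\nu\otimes V\to\mathbb C_{2\nu}\otimes\Lambda^2V\to\cdots.$$
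Pull it back by Frobenius, tensor with $\mathbb C_\lambda$, and induce. This builds $\mathbf I(\lambda)$ from the objects $\mathbf I(\lambda+k\nu)\otimes\operatorname{Fr}\Lambda^kV$ with $k\ge1$. So $\mathbf I(\lambda)\in\mathcal D$.

Every $W$-orbit in $\tilde W\bullet0$ meets $\mu+\tilde Y$. By (B) and induction on highest weights, $\mathcal D$ contains all simple objects of $\mathcal C_0$. ∎

**Lemma 6.** *Let $s,t\in S$ and $tu=us>u$, and let $\mathbf u$ be a reduced word for $u$. If $\Theta_tM=0$, then $\Theta_s\Gamma_{\mathbf u}M=0$.*

*Proof.* Choose $w\in W$ with $wus\in W^+$. Hyperplanes with $k\le0$ have $wus\bullet C$ on their positive side. Those with $k\ge1$ have $w\bullet C$ on their negative side. So every minimal gallery from $w\bullet C$ to $wus\bullet C$ crosses each wall in the positive direction.

Let $x=t_\nu w$ with $\nu$ sufficiently dominant. The translated galleries lie in the dominant chamber, where positive crossings increase length. Applying (11) along the reduced words $\mathbf us$ and $t\mathbf u$ gives
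$$\Gamma'_{\mathbf u}\nabla_{xu}\cong\nabla_x,\qquad\Gamma'_{\mathbf u}\nabla_{xus}\cong\nabla_{xt},\qquad\Gamma_{\mathbf u}\nabla_{xt}\cong\nabla_{xus}.$$
Thus $\Gamma'_{\mathbf u}$ turns the sequence (10) for the pair $(xu,s)$ into an extension of $\nabla_{xt}$ by $\nabla_x$. A splitting of it would, by adjunction, split the original sequence. So it is non-split, and (C) gives $\Gamma'_{\mathbf u}\Theta_s\nabla_{xu}\cong\Theta_t\nabla_x$. Hence
$$\operatorname{Hom}^*(\Theta_s\Gamma_{\mathbf u}M,\nabla_{xu})\cong\operatorname{Hom}^*(\Theta_tM,\nabla_x)=0.$$

Let $\mathcal D$ consist of the $X$ such that $\operatorname{Hom}^*(\Theta_s\Gamma_{\mathbf u}M,X)=0$ for all $M$ killed by $\Theta_t$. It is stable under $-\otimes\operatorname{Fr}V$, as we may replace $M$ by $M\otimes\operatorname{Fr}V^*$. By Lemma 5 it is everything. Take $X=\Theta_s\Gamma_{\mathbf u}M$. ∎

### 6.3. The induction

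**Proposition 7.** *Let $w\in W^+$ and $\eta\in Y\cap\bar C$. Let $\mathbf y$ be a reduced word for a minimal element $y$, and put $\Phi_{\mathbf y}=\mathsf T_\eta\Gamma_{\mathbf y}$. Then $\Phi_{\mathbf y}L_w$ has parity $\ell(w)+\ell(y)$, and*
$$P(\Phi_{\mathbf y}L_w)=\pi_\eta(\underline M_wH_y).$$

*Proof.* We induct on $\ell(w)$, for all $\eta$ and $\mathbf y$ at once.

For $w=1$ we have $L_1=\nabla_1$. Write $y=uy'$ with $u\in W$ and $y'\in W^+$. Then $y'$ is minimal and $M_1H_y=\tau^{\ell(u)}M_{y'}$. Applying (11) letter by letter gives $\Gamma_{\mathbf y}\nabla_1\cong\nabla_{y'}[\ell(u)]$. The claim follows from (C) and Lemma 4(b).

Now let $w<wt$ in $W^+$, with $t\in S$, and assume the claim up to length $\ell(w)$. Put $L=L_w$ and $N=\operatorname{rad}\Theta_tL/\operatorname{soc}\Theta_tL$. Then $N$ is self-dual and $\Theta_tN=0$. Since $\Gamma_tL\cong\Theta_tL/\operatorname{soc}\Theta_tL$, there is a triangle
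$$L[-1]\to N\to\Gamma_tL.\tag{12}$$

**Step 1.** *The object $\Phi_{\mathbf y}N$ has parity $\ell(w)+1+\ell(y)$, and $P(\Phi_{\mathbf y}N)=\pi_\eta(\underline M_w\underline H_tH_y)$.*

By Deodhar's lemma there are three cases.

*(i) $ty>y$ and $ty$ is minimal.* Apply $\Phi_{\mathbf y}$ to (12). The outer terms are $\Phi_{\mathbf y}L[-1]$ and $\Phi_{t\mathbf y}L$. By induction, both have the required parity. The formula follows by additivity, since $\underline H_tH_y=\tau^{-1}H_y+H_{ty}$.

*(ii) $ty<y$.* By the exchange condition, $\mathbf y=\mathbf u\,s\,\mathbf u'$ with $tu=us$, and $\mathbf u\mathbf u'$ is a reduced word for $ty$. By Lemma 6, $\Gamma_s$ acts on $\Gamma_{\mathbf u}N$ as the shift $[1]$. So $\Phi_{\mathbf y}N\cong\Phi_{\mathbf u\mathbf u'}N[1]$. Now apply (i) to $ty$, and use $\underline H_tH_y=\tau\underline H_tH_{ty}$.

*(iii) $ty=ys>y$ with $s\in J$.* By Lemma 6, $\Theta_s$ kills the cohomology of $\Gamma_{\mathbf y}N$. So does $\mathsf T_\eta$, because $\operatorname{ch}\mathsf T_\eta\Theta_sX=2\operatorname{ch}\mathsf T_\eta X$ for every module $X$, as one checks on the $\nabla_x$. Thus $\Phi_{\mathbf y}N=0$. The right side also vanishes, by Lemma 4(a) and $\underline H_tH_y=H_y\underline H_s$.

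**Step 2.** *With $c_z$ as in (8), $N\cong\bigoplus_zL_z^{\oplus c_z}$.*

Step 1 with $\eta=0$ and $y=1$ gives $P(N)=\sum c_z\pi_0(\underline M_z)$. Taking constant terms gives $c_z=\dim\operatorname{Hom}(\Delta_z,N)$. At $\tau=-1$, the coefficients of $P(N)$ are Euler characteristics, which express $\operatorname{ch}N$ in the $\operatorname{ch}\nabla_x$. So (L) gives $c_z=[N:L_z]$.

For every module $X$ we have $\dim\operatorname{Hom}(\Delta_z,X)\le[X:L_z]$, and the left side is subadditive in short exact sequences. Equality for $N$ therefore forces equality for all its subquotients.

If $N$ were not semisimple, it would have a non-split subquotient of length two, say with head $L_z$ and socle $L_{z'}$. By the equality, $\Delta_z\to L_z$ lifts to a surjection onto this subquotient. Hence $z'\bullet0<z\bullet0$. The dual module is also a subquotient of $N$, and it gives the opposite inequality. So $N$ is semisimple.

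**Step 3.** The object $\Phi_{\mathbf y}L_{wt}$ is a summand of $\Phi_{\mathbf y}N$, so it has the required parity. The other summands are covered by induction. Subtracting them from the formula of Step 1, and using (8), gives the formula for $wt$. ∎

### 6.4. Conclusion

Let $\mu=y\bullet\eta\in Y_+$ with $y$ minimal. Then $L_\mu=\mathsf T_\eta L_y$. By Proposition 7 with the empty word, and by Lemma 4, $L_\mu$ has parity $\ell(\mu)$ and
$$P(L_\mu)=\pi_\eta(\underline M_y)=G^-_\mu.$$

Next let $V$ be irreducible of highest weight $\nu$, and put $\chi=\operatorname{ch}V\in Z$. Then $\operatorname{Fr}V=L_{t_\nu}$, and $\ell(t_\nu)$ is even. Since $L_1$ is the trivial module,
$$\nabla_\mu\otimes\operatorname{Fr}V\cong(\Phi_{\mathbf y}L_1)\otimes\operatorname{Fr}V\cong\Phi_{\mathbf y}L_{t_\nu}.$$
By Proposition 7, this module has the same parity as $\nabla_\mu$, and
$$P(\nabla_\mu\otimes\operatorname{Fr}V)=\pi_\eta(\underline M_{t_\nu}H_y).\tag{13}$$

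To identify $\underline M_{t_\nu}$, take $\eta=0$ and $\mu$ very dominant. By (B), $\nabla_\mu\otimes\operatorname{Fr}V$ is then filtered by the $\nabla_{\mu+\kappa}$, where $\kappa$ runs over the weights of $V$. So (13) equals $\chi[\mu]=\pi_0(M_1\chi H_y)$. Since $\pi_0$ is injective and $H_y$ is invertible, we recover Lusztig's identity $\underline M_{t_\nu}=M_1\chi$.

Substituting this into (13) gives, for every $\mu\in Y_+$,
$$P(\nabla_\mu\otimes\operatorname{Fr}V)=\chi[\mu].$$
By taking shifts and extensions, we see that $-\otimes\operatorname{Fr}V$ preserves parity, and that $P(M\otimes\operatorname{Fr}V)=\chi P(M)$ for every parity object $M$. This proves part 2 when $0\in C$. ∎

## 7. The three remaining cases

Suppose that $n>h$ but $0\notin C$. Then the lacing number $r$ of $G$ exceeds $1$ and divides $n$, and $n$ is at most $r$ times the height of the highest short root. This bound is $h$ for $\mathrm{Spin}_{2k+1}$, it is $16$ for $F_4$, and it is $9$ for $G_2$. For $\mathrm{Sp}_{2k}$ with $n$ even, the $\tilde a$ do not span $\tilde Y=\frac n2Y$, so this case is excluded by hypothesis. There remain $(G_2,9)$, $(F_4,14)$ and $(F_4,16)$. In these cases $Y$ is the full coweight lattice.

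All sufficiently large integers are KL-good [Ta, §7]. Choose a prime $c>3$ so large that §6 applies to $n'=cn$. The map
$$\mu\mapsto\mu'=c(\mu+\rho)-\rho$$
identifies the two groups $\tilde W$, together with their alcoves and stabilisers. It has three further properties.

1. By Lemma 4, the span of the $[\mu]$ with $\mu\in Y_+\cap\tilde W\bullet\eta$ depends only on $(\tilde W,J)$, as do its involution and $Z$-action. So $[\mu]\mapsto[\mu']$ is $Z$-linear and sends $G^-_\mu$ to $G^-_{\mu'}$.

2. The Kazhdan–Lusztig equivalence identifies $\mathcal C_\eta$ with a Serre subcategory of a negative-level block of affine category $\mathcal O$, namely the one generated by the simples with dominant finite part. Fiebig's theorem [Fi, Theorem 4.1] says that such a block depends, as a highest weight category, only on its integral Coxeter system and stabiliser. These agree for $\eta$ and $\eta'$. So $\mathcal C_\eta\simeq\mathcal C'_{\eta'}$, with $L_\mu\mapsto L_{\mu'}$ and $\Delta_\mu\mapsto\Delta_{\mu'}$.

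3. Write $\mu=\mu_0+\nu$, where $\nu\in\tilde Y$ is dominant and $0<\langle\mu_0+\rho,a\rangle\le n_a$ for all simple $a$. The Steinberg–Lusztig theorem $L_\mu\cong L_{\mu_0}\otimes\operatorname{Fr}V_\nu$ [AP] gives
$$L_\mu\otimes\operatorname{Fr}V\cong\bigoplus_\kappa L_{\mu_0+\kappa}^{\oplus[V_\nu\otimes V:V_\kappa]}.$$
The corresponding decomposition of $\mu'$ is $\mu_0'+c\nu$. So these multiplicities are the same for $n$ and $n'$.

Hence the parity of the simple modules, and the identities
$$P(L_\mu)=G^-_\mu,\qquad P(L_\mu\otimes\operatorname{Fr}V)=\operatorname{ch}V\cdot G^-_\mu,$$
pass from $n'$ to $n$. The $G^-_\mu$ form a basis of $\mathcal F$, so part 2 holds in these cases too. ∎
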